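\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Pair correlation and the spacing of fractions]{A pair correlation problem, and counting lattice points by the spacing of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11K06, 11J83; Secondary 11B30, 11J25, 11J71}
\keywords{Pair correlation, additive energy, lattice points, Diophantine inequality.}

\begin{abstract}
Aistleitner, El-Baz and Munsch proved that if a well-spaced real sequence $(x_n)_{n\geq1}$ has approximate additive energy $O(N^{183/76-\delta})$, then $(x_n\alpha)_{n\geq1}$ has Poissonian pair correlation for almost all $\alpha$. Their proof rests on moments of the Riemann zeta function. Kerr and Wang raised the exponent to $5/2$ by a recursive argument involving Dirichlet polynomials and the geometry of numbers. We give a short, self-contained proof with the exponent $5/2$. The underlying lattice point problem is solved with the Cauchy--Schwarz inequality, the divisor bound, and the fact that distinct fractions are well spaced. The same argument yields the second criterion of Aistleitner, El-Baz and Munsch, which applies to $x_n=n^\theta$ for $\theta>1$.
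\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $\|y\|$ for the distance from $y$ to the nearest integer. A real sequence $(y_n)_{n\geq1}$ has \emph{Poissonian pair correlation} if
\[
\lim_{N\to\infty}\frac1N\,\#\Big\{1\leq m,n\leq N:\ m\neq n,\ \|y_m-y_n\|\leq\frac sN\Big\}=2s
\]
for every $s\geq0$. Independent uniform random points on the circle have this property almost surely. It implies uniform distribution modulo one \cite{alp,gl}, but it concerns much shorter distances and is far harder to verify for a given sequence.

One therefore fixes $(x_n)_n$ and asks about the dilates $(x_n\alpha)_n$ for almost all $\alpha\in\R$. For integer sequences this question goes back to Rudnick and Sarnak \cite{rsarnak} and to Rudnick and Zaharescu \cite{rz}. Aistleitner, Larcher and Lewko \cite{all} showed that, for distinct integers $x_n$, almost every dilate has Poissonian pair correlation once the additive energy of $x_1,\dots,x_N$ is $O(N^{3-\delta})$ for some $\delta>0$.

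For real sequences, Rudnick and Technau \cite{rt} reduced the question to counting the solutions of a Diophantine inequality in six variables. Aistleitner, El-Baz and Munsch \cite{aem} then bounded such a count in terms of the energies
\[
E^*_{N,\gamma}=\#\big\{1\leq n_1,n_2,n_3,n_4\leq N:\ |x_{n_1}-x_{n_2}+x_{n_3}-x_{n_4}|<\gamma\big\},\qquad E_N^*=E^*_{N,1}.
\]
Their main result \cite[Theorem 1]{aem} is the following theorem with $183/76\approx2.408$ in place of $5/2$. The stronger form stated here is due to Kerr and Wang \cite[Corollary 2.2]{kw}. Our aim is to give it a simple proof.

\begin{thm}\label{th1}
Let $(x_n)_{n\geq1}$ be a real sequence with $x_{n+1}-x_n\geq c$ for some $c>0$ and all $n$. If $E_N^*\ll N^{5/2-\delta}$ for some $\delta>0$, then $(x_n\alpha)_{n\geq1}$ has Poissonian pair correlation for almost all $\alpha\in\R$.
\end{thm}

The proof allows a larger energy at scale $1$ in exchange for a smaller one at scale $1/N$.

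\begin{thm}\label{th2}
Theorem \ref{th1} remains true if the hypothesis on $E_N^*$ is weakened to
\begin{equation}\label{hyp}
E_N^*\,E^*_{N,1/N}\ll N^{5-\delta}\qquad\text{for some }\delta>0.
\end{equation}
\end{thm}

This is a weaker hypothesis because $E^*_{N,1/N}\leq E_N^*$. Theorem \ref{th2} could also be deduced from \cite[Theorem 4.1]{kw}. It contains the second criterion \cite[Theorem 2]{aem}, where it is assumed that $E^*_{N,\gamma}\ll_\eta N^{2+\eta}+\gamma N^{3-\delta}$ for all $\eta>0$, uniformly in $\gamma\in(0,1]$. Indeed, we may suppose there that $\delta\leq1/2$, and the choice $\eta=\delta/2$ gives $E_N^*E^*_{N,1/N}\ll N^{5-\delta/2}$. Together with an energy estimate of Robert and Sargos \cite{rs}, it therefore also gives the application \cite[Theorem 3]{aem}.

\begin{thm}\label{th3}
Let $\theta>1$. Then $(n^\theta\alpha)_{n\geq1}$ has Poissonian pair correlation for almost all $\alpha\in\R$.
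\end{thm}

Let us compare our proof with the earlier ones. In all three, one has to count the solutions of $|jz-kw|<1$, where $j,k$ are integers of size $J$ and $z,w$ are differences of the $x_n$. In \cite{aem} this count is turned into a twisted moment of the zeta function, which is estimated by a convolution formula and Ivi\'c's bound for the $178/13$-th moment. Kerr and Wang instead adapt ideas of Heath-Brown \cite{hb1,hb2}. Using the geometry of numbers and mean values of Dirichlet polynomials, they establish five inequalities between counts with different parameters \cite[Propositions 4.3--4.7]{kw}, and combine them into a recursive bound.

We keep one of their steps, namely Heath-Brown's device of passing from coefficients of size $J$ to coefficients of size $J^2$ (see \cite[Proposition 4.7]{kw}). It appears as Lemma \ref{lem:square} below, with a counting proof of a few lines. The simplification is that the resulting inequality $|az-bw|<4J$ can be treated directly, with no recursion (Lemma \ref{lem:count}). If $\gcd(a,b)$ is small, we fix $z,w$ and use the spacing of the fractions $a/b$. If it is large, there are few pairs $(a,b)$, and we fix these instead. The bound holds for all $J$ and is strong enough to be summed against the Fourier series of an indicator function, so no smoothing is needed either. The averaging measure is taken from \cite{aem}, and the passage from a variance bound to almost everywhere convergence is the usual one from \cite{rsarnak}. Apart from basic Fourier analysis and measure theory, the only fact we quote in proving Theorems \ref{th1} and \ref{th2} is the divisor bound $\tau(n)\ll_\ve n^\ve$.

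\section{Preliminaries}

We may assume that $c\leq1$. Replacing $x_n$ by $x_n/c$ then rescales $\alpha$ and does not increase any $E^*_{N,\gamma}$. So from now on $x_{n+1}-x_n\geq1$. For $N\geq2$ put $M=N(N-1)/2$, and let $Z$ be the multi-set of the differences $x_n-x_m$ with $1\leq m<n\leq N$, listed as
\[
1\leq z_1\leq z_2\leq\dots\leq z_M.
\]

For finite multi-sets $U,V$ of real numbers and $\gamma>0$, let $C_\gamma(U,V)$ be the number of pairs $(u,v)\in U\times V$ with $|u-v|<\gamma$, counted with multiplicity. Write $C_\gamma(U)=C_\gamma(U,U)$. From the definitions,
\[
C_\gamma(Z)\leq E^*_{N,\gamma}\qquad\text{and}\qquad N^2\leq E^*_{N,\gamma}.
\]
We use the Cauchy--Schwarz inequality in the following standard form.

\begin{lemma}\label{lem:cs}
For all $\rho,\gamma>0$ we have $C_\rho(U,V)\leq(3+2\rho/\gamma)\sqrt{C_\gamma(U)\,C_\gamma(V)}$.
\end{lemma}

\begin{proof}
Let $u_i$ and $v_i$ be the numbers of elements of $U$ and $V$ in $[i\gamma,(i+1)\gamma)$. Then $\sum_iu_i^2\leq C_\gamma(U)$ and $\sum_iv_i^2\leq C_\gamma(V)$, while
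\[
C_\rho(U,V)\leq\sum_{|h|<1+\rho/\gamma}\ \sum_{i\in\mathbb Z}u_iv_{i+h}.
\]
Apply the Cauchy--Schwarz inequality to the inner sum.
\end{proof}

Write $e(t)=e^{2\pi it}$. We average over $\alpha$ with the probability measure $d\mu(\alpha)=\big(\frac{\sin\pi\alpha}{\pi\alpha}\big)^2d\alpha$. It has the same null sets as Lebesgue measure, and
\begin{equation}\label{tent}
\int_\R e(t\alpha)\,d\mu(\alpha)=\max(1-|t|,0),\qquad t\in\R.
\end{equation}

\section{Proof of Theorems \ref{th1} and \ref{th2}: Expectation and variance}\label{sec:var}

Fix $s>0$ and let $N>2s$. Implied constants may depend on $s$ and $\ve$. Let $f$ be the indicator function of $\{y:\|y\|\leq s/N\}$. The pair correlation function of $(x_n\alpha)_n$ is
\[
R_N(s,\alpha)=\frac2N\sum_{m=1}^Mf(z_m\alpha).
\]
Since $z_m\geq1$, formula \eqref{tent} shows that the image of $\mu$ under $\alpha\mapsto z_m\alpha\bmod1$ has the same Fourier coefficients as Lebesgue measure on $\R/\mathbb Z$. The two measures are therefore equal. In particular,
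\[
\int_\R R_N(s,\alpha)\,d\mu(\alpha)=\frac{2M}N\cdot\frac{2s}N=2s\Big(1-\frac1N\Big).
\]
Both theorems will follow from a bound for the variance
\[
\Var_N(s)=\int_\R\Big(R_N(s,\alpha)-2s\Big(1-\frac1N\Big)\Big)^2d\mu(\alpha).
\]

\begin{lemma}\label{lem:var}
For every $\ve\in(0,1)$ we have
\[
\Var_N(s)\ll N^{-5/2+\ve}\big(E_N^*\,E^*_{N,1/N}\big)^{1/2}.
\]
\end{lemma}

\section{Proof of Lemma \ref{lem:var}: Lattice point counting via the spacing of fractions}

\subsection{Reduction to a counting problem}
The Fourier coefficients of $f$ are $c_0=2s/N$ and $c_j=c_{-j}=\sin(2\pi js/N)/(\pi j)$ for $j\geq1$. Hence
\[
|c_j|\leq\min\Big(\frac{2s}N,\frac1j\Big)\ll\frac1{j+N},\qquad j\geq1.
\]
By the equality of measures in Section \ref{sec:var}, the Fourier series of $f$, evaluated at $z_m\alpha$, converges to $f(z_m\alpha)$ in $L^2(\mu)$. So in $L^2(\mu)$ we have
\[
R_N(s,\alpha)-2s\Big(1-\frac1N\Big)=\frac4N\sum_{J=1,2,4,\dots}\operatorname{Re}Y_J(\alpha),\qquad
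Y_J(\alpha)=\sum_{J\leq j<2J}c_j\sum_{m=1}^Me(jz_m\alpha).
\]
Expanding the square and using \eqref{tent} gives $\int|Y_J|^2d\mu\ll S_J/(J+N)^2$, where
\[
S_J=\#\big\{(j,k,m,n):\ J\leq j,k<2J,\ \ 1\leq m,n\leq M,\ \ |jz_m-kz_n|<1\big\}.
\]
By the triangle inequality in $L^2(\mu)$,
\begin{equation}\label{red}
\Var_N(s)^{1/2}\ll\frac1N\sum_{J=1,2,4,\dots}\frac{S_J^{1/2}}{J+N}.
\end{equation}

\subsection{Counting the solutions}
We compare $S_J$ with
\[
T_J=\#\big\{(a,b,m,n):\ J^2\leq a,b<4J^2,\ \ 1\leq m,n\leq M,\ \ |az_m-bz_n|<4J\big\}.
\]
The next two lemmas hold uniformly for all integers $J\geq1$ and $N\geq2$.

\begin{lemma}[Squaring the range of the coefficients]\label{lem:square}
We have
\[
S_J^2\ll J^\ve\Big(1+\frac NJ\Big)E^*_{N,1/N}\,T_J.
\]
\end{lemma}

\begin{lemma}[Counting in the squared range]\label{lem:count}
We have
\[
T_J\ll J^2(J+N)\,E_N^*\log N.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:square}]
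Let $V$ be the multi-set of the numbers $kz_n/j$ with $J\leq j,k<2J$ and $1\leq n\leq M$. A solution counted by $S_J$ satisfies $|z_m-kz_n/j|<1/J$. Applying Lemma \ref{lem:cs} twice, we obtain
\[
S_J^2\leq C_{1/J}(Z,V)^2\leq25\,C_{1/J}(Z)\,C_{1/J}(V)\leq25\Big(3+\frac{2N}J\Big)E^*_{N,1/N}\,C_{1/J}(V).
\]
Now $C_{1/J}(V)$ counts the solutions of $|kz_m/j-k'z_n/j'|<1/J$. Multiplying by $jj'<4J^2$ gives
\[
|az_m-bz_n|<4J,\qquad\text{where }a=kj',\ b=k'j.
\]
Both $a$ and $b$ lie in $[J^2,4J^2)$, and each pair $(a,b)$ arises from at most $\tau(a)\tau(b)\ll J^\ve$ quadruples $(j,k,j',k')$. Hence $C_{1/J}(V)\ll J^\ve T_J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
By symmetry it suffices to count the solutions with $n\leq m$. Put $G=J^2/N$, and split the solutions according to the size of $g=\gcd(a,b)$.

\medskip
\noindent$\bullet$ \textbf{Case 1: Solutions with $g\leq G$.}
Fix $m$, $n$ and $g$. Every solution satisfies
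\[
\Big|\frac ab-\frac{z_n}{z_m}\Big|<\frac{4J}{bz_m}\leq\frac4{Jz_m}.
\]
If $(a,b)$ and $(a',b')$ are different pairs with the same greatest common divisor $g$, then $ab'-a'b$ is a non-zero multiple of $g^2$, so that $|a/b-a'/b'|\geq g^2/(16J^4)$. Thus there are at most $1+128J^3/(g^2z_m)$ possible pairs $(a,b)$. Summing over $g\leq G$ and $n\leq m\leq M$, we see that this case contributes
\[
\ll GM^2+J^3\sum_{m=1}^M\frac m{z_m}.
\]
The first term is at most $J^2N^3\leq J^2NE_N^*$. For the second, note that any two of $z_1,\dots,z_m$ differ by less than $z_m$. Since $z_m\geq1$, Lemma \ref{lem:cs} gives
\[
m^2\leq C_{z_m}(Z)\leq5z_m\,C_1(Z)\leq5z_mE_N^*.
\]
So $m/z_m\leq5E_N^*/m$, and the second term is $\ll J^3E_N^*\log N$.

\medskip
\noindent$\bullet$ \textbf{Case 2: Solutions with $g>G$.}
The number of pairs $(a,b)$ in this case is at most
\[
\sum_{g>G}\Big(\frac{4J^2}g\Big)^2\ll\frac{J^4}G=J^2N,
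\]
an estimate which is also valid when $G<1$. Fix such a pair. By Lemma \ref{lem:cs}, and because $a,b\geq J^2$, the number of possible $(m,n)$ is at most
\[
C_{4J}(aZ,bZ)\leq11\sqrt{C_{J^2}(aZ)\,C_{J^2}(bZ)}\leq11\,C_1(Z)\leq11E_N^*.
\]
So this case contributes $\ll J^2NE_N^*$.
\end{proof}

Together the two lemmas give $S_J^2\ll J^{1+\ve}(J+N)^2E_N^*E^*_{N,1/N}\log N$. Inserting this in \eqref{red}, we find that
\[
\Var_N(s)^{1/2}\ll\frac{\big(E_N^*E^*_{N,1/N}\log N\big)^{1/4}}N\sum_{J=1,2,4,\dots}\frac{J^{(1+\ve)/4}}{(J+N)^{1/2}}.
\]
The summand is at most $J^{(1+\ve)/4}N^{-1/2}$ for $J\leq N$, and at most $J^{(\ve-1)/4}$ for $J>N$. As $\ve<1$, both geometric series are $\ll N^{(\ve-1)/4}$. Squaring and absorbing the logarithm proves Lemma \ref{lem:var}. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}: Conclusion}

It suffices to prove Theorem \ref{th2}. Assume \eqref{hyp}, where we may take $\delta<1$. Lemma \ref{lem:var} with $\ve=\delta/4$ gives $\Var_N(s)\ll N^{-\delta/4}$. Choose an integer $A>4/\delta$ and put $N_\ell=\ell^A$. Then $\sum_\ell\Var_{N_\ell}(s)<\infty$. By monotone convergence, the series
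\[
\sum_\ell\Big(R_{N_\ell}(s,\alpha)-2s\Big(1-\frac1{N_\ell}\Big)\Big)^2
\]
converges for almost all $\alpha$. Hence, outside a single null set, $R_{N_\ell}(s,\alpha)\to2s$ for every rational $s>0$.

Fix $\alpha$ outside this null set. Let $s>0$ be real, and take rationals $0<s'<s<s''$. Since $N_{\ell+1}/N_\ell\to1$, for large $\ell$ and $N_\ell\leq N<N_{\ell+1}$ we have $s'/N_\ell\leq s/N\leq s''/N_{\ell+1}$, and therefore
\[
\frac{N_\ell}N\,R_{N_\ell}(s',\alpha)\leq R_N(s,\alpha)\leq\frac{N_{\ell+1}}N\,R_{N_{\ell+1}}(s'',\alpha).
\]
Letting $N\to\infty$ and then $s',s''\to s$ shows that $R_N(s,\alpha)\to2s$. The case $s=0$ follows from $0\leq R_N(0,\alpha)\leq R_N(s,\alpha)$ for all $s>0$. \qed

\section{Proof of Theorem \ref{th3}}

This deduction follows \cite[Section 8]{aem}. The sequence $x_n=n^\theta$ has gaps at least $1$, so only \eqref{hyp} needs to be checked. We use the following result of Robert and Sargos.

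\begin{lemma}[{\cite[Theorem 2]{rs}}]\label{lem:rs}
Fix a real $\theta\neq0,1$ and $\ve>0$. For integers $B\geq2$ and real $\gamma>0$, the inequality $|n_1^\theta-n_2^\theta+n_3^\theta-n_4^\theta|\leq\gamma$ has $O_{\theta,\ve}(B^{2+\ve}+\gamma B^{4-\theta+\ve})$ solutions in integers $n_1,\dots,n_4\in(B,2B]$.
\end{lemma}

For a finite set $I$ of positive integers, let $W_I(\alpha)=\sum_{n\in I}e(n^\theta\alpha/(2\gamma))$. By \eqref{tent},
\[
\int_\R|W_I|^4\,d\mu=\sum_{n_1,\dots,n_4\in I}\max\Big(1-\frac{|n_1^\theta-n_2^\theta+n_3^\theta-n_4^\theta|}{2\gamma},\,0\Big).
\]
Let $I$ be the union of $\{1,2\}$ and the blocks $\{B+1,\dots,2B\}$ with $B=2,4,8,\dots$ and $B<N$. Then $I$ contains $\{1,\dots,N\}$, so the integral is at least $E^*_{N,\gamma}/2$. Separate the $O(\log N)$ blocks by the triangle inequality in $L^4(\mu)$, and apply Lemma \ref{lem:rs} to each of them, with $2\gamma$ in place of $\gamma$. Writing $\vartheta=\min(\theta,2)$, we obtain
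\[
E^*_{N,\gamma}\ll_{\theta,\ve}N^{2+2\ve}+\gamma N^{4-\vartheta+2\ve}.
\]
As $1<\vartheta\leq2$, it follows that $E_N^*E^*_{N,1/N}\ll N^{6-\vartheta+4\ve}$. This is \eqref{hyp} when $\ve$ is small enough. \qed

\section{Closing remarks}

The exponent $5/2$ comes from the term $J^3E_N^*\log N$ in Lemma \ref{lem:count}, at $J\approx N$, and there is little room in that term. The $3J^2M$ numbers $az_m$ lie in $O(Jz_M)$ half-open intervals of length $4J$, so the Cauchy--Schwarz inequality gives $T_J\gg J^3N^4/z_M$. In the same way $E_N^*\gg N^4/z_M$. Whenever the latter bound is the true order of $E_N^*$, Lemma \ref{lem:count} is therefore sharp for $J\geq N$, up to the logarithm. Our argument does not answer the question, raised in \cite[Open Problem 4]{aem}, whether $E_N^*\ll N^{3-\delta}$ suffices in Theorem \ref{th1}. It is noted in \cite{aem} that this is so under the Lindel\"of hypothesis.

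We have kept the spacing condition of \cite{aem} throughout. The general criterion of Kerr and Wang \cite[Theorem 2.1]{kw} allows slowly shrinking gaps, and a larger $E^*_{N,1/N}$ for rapidly growing sequences. We have not reproved it in that generality. The slowly growing sequences proposed in \cite[Open Problems 1--3]{aem} are treated by other methods in \cite{rt2,tzz1,tzz2}.

\end{document}
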